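\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf The Vaserstein symbol on real threefolds by classical methods}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. Fasel proved that the Vaserstein symbol of a smooth real affine threefold is injective exactly when the real locus has no compact connected component. We give a short proof which uses neither motivic homotopy theory nor sheaf cohomology.
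\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}

Given a ring $R$, write $Um_n(R)$ for the set of rows of length $n$ whose entries generate the unit ideal. The elementary group $E_n(R)$ acts on this set from the right. For $u,w\in R^3$, put
\[
\theta(u,w)=\begin{pmatrix} 0 & -u_1 & -u_2 & -u_3 \\ u_1 & 0 & -w_3 & w_2 \\ u_2 & w_3 & 0 & -w_1 \\ u_3 & -w_2 & w_1 & 0\end{pmatrix}.
\]
Every alternating matrix of size $4$ has this form, and the Pfaffian of $\theta(u,w)$ is $u\cdot w=\sum u_iw_i$. The elementary symplectic Witt group $W_E(R)$ consists of the alternating matrices of Pfaffian $1$, up to stabilization and congruence by elementary matrices. If $u\cdot w=1$, the class of $\theta(u,w)$ in $W_E(R)$ depends only on the orbit of $u$, and is called its \emph{Vaserstein symbol} $V(u)$ (\cite[\S 5]{SV}). A. Suslin and L. Vaserstein showed that $V$ is bijective for noetherian rings of dimension $2$. R. Rao and W. van der Kallen extended this to smooth threefolds over suitable fields of cohomological dimension at most $1$, and found that injectivity fails on the real $3$-sphere (\cite{RvdK}). The real case was then settled by J. Fasel in \cite{Fasel}, whose introduction describes the intermediate results. This note gives a new proof of his theorem.

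\begin{thm*}[Fasel]
Let $X=\Spec R$ be a smooth affine threefold over $\R$. The map
\[
V:Um_3(R)/E_3(R)\to W_E(R)
\]
is injective if and only if $X(\R)$, with its Euclidean topology, has no compact connected component.
\end{thm*}

The proof in \cite{Fasel}, which is the only one we know of, takes place in the $\mathbb A^1$-homotopy category. It relies on representability theorems for $Um_3/E_3$ and $W_E$, on Postnikov towers, on the computation of $\pi_3^{\mathbb A^1}(\mathbb A^3\setminus 0)$, on the Milnor conjecture and on Jacobson's comparison theorem. None of these is needed here. We use four classical theorems on matrices, the existence of a smooth compactification, the polynomial growth of semialgebraic functions and basic differential topology.

Here is the idea. Injectivity follows once certain unimodular rows $(a,b)=(a,b_1,\ldots,b_4)$ on the product of $X$ with a nodal cubic are completed to invertible matrices. If $a$ is positive at all the real zeros of $b$, one can extract a root of $a$ and apply Suslin's factorial theorem. Two elementary operations bring us to this case, provided that the real zeros of $b$ where $a>0$ form the whole real zero set of a map $q=(q_1,\ldots,q_4)$ pointing in the direction of $b$ near them. To find $q$, we start from a smooth map on a compactification, slide its unwanted zeros to infinity and approximate by polynomials. The sliding is possible because no component is compact. For the converse, we transform the standard alternating form by a product of two reflections, and the Hopf map appears in its first column.

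Several ingredients are borrowed. The reduction to completing a row is that of Rao and van der Kallen (\cite[\S 3]{RvdK}), and S. Banerjee used it for real varieties whose real points are not Zariski dense (\cite{Banerjee}). Extracting roots modulo an ideal of dimension zero goes back to Suslin (\cite{Suslin}). Lemma \ref{lem:subtraction} is in the spirit of the subtraction principles for Euler classes. Non compact components are studied through a compactification in \cite{BDM} and \cite{Fasel}, and the Hopf map is already the obstruction in \cite[\S 4]{RvdK} and \cite{Fasel}. For \emph{smooth} real varieties without compact components, the completability of rows of length $\dim+1$ is known, by Euler class groups under an orientability assumption (\cite{DTZ}) and by motivic methods in dimension at least $3$ (\cite{BFL}). The variety we need is singular, and our contribution is the direct argument of Lemma \ref{lem:subtraction} and Proposition \ref{prop:q}, together with the matrix computation of Section \ref{sec:necessary}.

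Section \ref{sec:preliminaries} states the classical theorems, carries out the reduction and proves two criteria for a row to be completable. Section \ref{sec:sufficient} establishes injectivity when there is no compact component. Section \ref{sec:necessary}, which can be read independently, treats the converse.

\subsection*{Notation and conventions}

All rings are commutative with $1$, and smooth varieties have pure dimension. We write $E(R)=\bigcup_n E_n(R)$ and $e_1=(1,0,\ldots,0)$. A row is \emph{completable} if it is the first row of an invertible matrix; this property is invariant under right multiplication by invertible matrices. For rows $b,q$ of the same length, we put $b\cdot q=\sum b_iq_i$ and $|b|^2=b\cdot b$. A zero of a smooth map from an $n$-manifold to $\R^n$ is \emph{nondegenerate} if the differential at this point is invertible.


\section{Preliminaries}\label{sec:preliminaries}

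\subsection{Four classical theorems}

The following statements are all that we import from algebraic $K$-theory. None of them involves real points.

\begin{thm}[Bass \cite{Bass}, Vaserstein \cite{Vaserstein}]\label{thm:stability}
Let $R$ be a noetherian ring of dimension $d\geq 1$ and let $m\geq d+2$. Then $E_m(R)$ is transitive on $Um_m(R)$, and $GL_m(R)\cap E(R)=E_m(R)$.
\end{thm}

\begin{thm}[{Suslin--Vaserstein \cite[Theorem 5.2(c) and proof of Corollary 7.4]{SV}; see also \cite[Theorem 4.14]{Syed}}]\label{thm:SV}
Let $R$ be a ring such that $E_m(R)$ is transitive on $Um_m(R)$ for all $m\geq 5$. If $SL_4(R)\cap E(R)=E_4(R)$, then $V$ is injective.
\end{thm}

\begin{thm}[{Suslin \cite[Theorem 2]{Suslin}}]\label{thm:Suslin}
If $(c,b_1,\ldots,b_n)$ is a unimodular row over any ring, then $(c^{n!},b_1,\ldots,b_n)$ is completable.
\end{thm}

\begin{thm}[{Vorst \cite[Theorem 3.3]{Vorst}}]\label{thm:Vorst}
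If $R$ is a smooth algebra over a field and $n\geq 3$, then $GL_n(R[T])=E_n(R[T])\,GL_n(R)$.
\end{thm}

\subsection{Reduction to a row on a nodal cubic}\label{sec:nodal}

Let $X=\Spec R$ be a smooth real affine variety of dimension $d\geq 2$, and put $n=d+1$. Consider the ring
\[
B=\{p\in R[T] : p(0)=p(1)\}.
\]
It is generated over $R$ by $s=T^2-T$ and $t=Ts$. Its spectrum is the $n$-dimensional variety $X\times N$, where $N$ is the nodal cubic $t^2=st+s^3$ obtained from the affine line by gluing $0$ to $1$. We call $o$ the node. The next proposition is the argument of \cite[\S 3]{RvdK}.

\begin{prop}\label{prop:reduction}
Suppose that every $v\in Um_{n+1}(B)$ with $v(0)=e_1$ is completable over $B$. Then $SL_n(R)\cap E(R)=E_n(R)$.
\end{prop}

\begin{proof}
Let $\sigma\in SL_n(R)\cap E(R)$. By Theorem \ref{thm:stability}, the matrix $\mathrm{diag}(1,\sigma)$ is a product of elementary matrices of size $n+1$. Multiplying the off-diagonal entry of each factor by $T$, we obtain $\varepsilon\in E_{n+1}(R[T])$ with $\varepsilon(0)=I$ and $\varepsilon(1)=\mathrm{diag}(1,\sigma)$. The first row $v$ of $\varepsilon$ and the first column of $\varepsilon^{-1}$ take the same values at $0$ and $1$. Hence $v\in Um_{n+1}(B)$, and $v(0)=e_1$. Let $\beta\in GL_{n+1}(B)$ have first row $v$. Then
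\[
\varepsilon\beta^{-1}=\begin{pmatrix}1&0\\ *&\gamma\end{pmatrix}\qquad\text{with }\gamma\in GL_n(R[T]).
\]
Since $\beta(0)=\beta(1)$, we have $\sigma=\gamma(1)\gamma(0)^{-1}$. This matrix lies in $E_n(R)$ by Theorem \ref{thm:Vorst}.
\end{proof}

\subsection{Signs at real zeros}

In this subsection, $B$ is any finitely generated $\R$-algebra of dimension at most $n$, and $Y=\Spec B$. A choice of generators identifies $Y(\R)$ with a closed algebraic subset of a Euclidean space.

\begin{lem}\label{lem:domination}
Let $W\subset Y(\R)$ be closed and semialgebraic, and let $f,g\in B$. Suppose that $g\geq 0$ on $W$, and that $f>0$ at the zeros of $g$ in $W$. Then $f+hg>0$ on $W$ for some $h\in B$.
\end{lem}

\begin{proof}
On the closed semialgebraic set $W\cap\{f\leq 0\}$, we have $g>0$ and the function $|f/g|$ is continuous and semialgebraic. Any such function is smaller than a polynomial $h(y)=c(1+|y|^2)^k$ with $c>0$ (\cite[Proposition 2.6.2]{BCR}). This $h$ works.
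\end{proof}

\begin{lem}\label{lem:positive}
Let $(a,b)\in Um_{n+1}(B)$, with $a\in B$ and $b\in B^n$. If $a>0$ at every real zero of $b$, then $(a,b)$ is completable.
\end{lem}

\begin{proof}
Replacing $a$ by $a+h|b|^2$, we may assume by Lemma \ref{lem:domination} that $a>0$ on all of $Y(\R)$. By prime avoidance, we can add multiples of $a$ to $b_1,\ldots,b_n$ in turn, so that each $b_i$ avoids those minimal primes over $(b_1,\ldots,b_{i-1})$ which do not contain $a$. A prime containing $b_1,\ldots,b_n$ does not contain $a$, and therefore has height at least $n$.

It follows that $B/(b)$ is a finite (possibly empty) product of local artinian algebras with residue fields $\R$ or $\C$. The class of $a$ is a unit which is positive in the real residue fields, so Hensel's lemma gives $c\in B$ with $a\equiv c^{n!}$ modulo $(b)$. Thus $(a,b)$ lies in the elementary orbit of $(c^{n!},b)$, and Theorem \ref{thm:Suslin} applies.
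\end{proof}

The second criterion allows $a$ to take both signs.

\begin{lem}\label{lem:subtraction}
Let $(a,b)\in Um_{n+1}(B)$ and put
\[
F=\{y\in Y(\R): b(y)=0,\ a(y)>0\}.
\]
Suppose that some $q\in B^n$ has real zero set $F$, and satisfies $q\cdot b>0$ on $U\setminus F$ for an open neighbourhood $U$ of $F$. Then $(a,b)$ is completable.
\end{lem}

\begin{proof}
The set
\[
W=\{q\cdot b\leq 0\}\setminus F=\{q\cdot b\leq 0\}\setminus U
\]
is semialgebraic and closed, and $q$ has no zero on it. Put $f=q\cdot b-a|q|^2$ and $g=|q|^2|b|^2$. At a zero of $g$ in $W$ we have $b=0$, hence $a<0$, hence $f>0$. Lemma \ref{lem:domination} gives $h\in B$ with $f+hg>0$ on $W$. We now perform the elementary operations
\[
a'=a-h|b|^2,\qquad b'=b-a'q,
\]
and observe that $q\cdot b'=f+hg$. Consequently, a real zero $y$ of $b'$ lies outside $W$. Either $y\in F$, and then $a'(y)=a(y)>0$; or $q\cdot b>0$ at $y$, and then $a'(y)>0$ because $a'|q|^2=q\cdot b$ at $y$. By Lemma \ref{lem:positive}, the row $(a',b')$ is completable.
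\end{proof}


\section{Injectivity in the absence of compact components}\label{sec:sufficient}

We return to the notation of \S\ref{sec:nodal}, put $Y=\Spec B=X\times N$, and assume throughout this section that $X(\R)$ has no compact connected component. Our task is to construct the row $q$ required by Lemma \ref{lem:subtraction}.

By Hironaka's theorem (\cite{Hironaka}), $X$ is a dense open subscheme of a smooth projective real variety $\overline X$. Let $\overline N\subset\PP^2$ be the closure of $N$. Its only singular point is $o$, and $\overline N(\R)\setminus\{o\}$ is the union of two open intervals. We set
\[
K=\overline X(\R)\times\overline N(\R),\qquad M=\overline X(\R)\times(\overline N(\R)\setminus\{o\}).
\]
The space $K$ is compact, the subsets $Y(\R)$ and $M$ are open in it, and $M$ is a manifold of dimension $n$. A connected component of $M$ is the product of a component $L$ of $\overline X(\R)$ with an interval. As $L$ is compact, it cannot be contained in $X(\R)$. This gives the only consequence of our assumption that we shall use:
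\begin{equation}\label{eq:infinity}
\text{every connected component of $M$ has infinitely many points outside $Y(\R)$.}
\end{equation}

\begin{prop}\label{prop:q}
Let $b\in B^n$, and let $F\subset M\cap Y(\R)$ be a finite set of nondegenerate zeros of $b$. There exists $q\in B^n$ whose real zero set is $F$, and such that $q\cdot b>0$ on a punctured neighbourhood of $F$.
\end{prop}

\begin{proof}
We first solve the problem with a smooth map. Let $\chi:K\to[0,1]$ be a smooth bump function equal to $1$ near $F$, whose support lies in $M\cap Y(\R)$ and contains no zero of $b$ outside $F$. By Sard's theorem, the map $-\chi b/(1-\chi)$ on $M\cap\{\chi<1\}$ has a regular value $c\neq 0$. The map
\[
\varphi=\chi b+(1-\chi)c:K\to\R^n
\]
is continuous, is smooth on $M$ and agrees with $b$ near $F$. Its zeros lie in $M$ and are nondegenerate. Since $K$ is compact, they form a finite set $Z\supset F$.

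Next, we slide the superfluous zeros to infinity. The compactly supported diffeomorphisms of a connected manifold act transitively on it (see the proof of the homogeneity lemma in \cite[\S 4]{Milnor}), and removing finitely many points does not disconnect a manifold of dimension $n\geq 2$. So, by \eqref{eq:infinity}, any $z\in Z\setminus F$ can be moved out of $Y(\R)$ by a diffeomorphism of $M$ whose support is compact and misses the other zeros. This diffeomorphism extends to $K$ by the identity, and we compose $\varphi$ with its inverse. After finitely many such moves, $\varphi$ still has the properties listed above, and in addition $Z\cap Y(\R)=F$.

It remains to make $\varphi$ algebraic. Embed $\overline X\times\overline N$ in a projective space $\PP^m$ with coordinates $u_0,\ldots,u_m$. The functions $\xi_{ij}=u_iu_j/\sum_k u_k^2$ embed $\PP^m(\R)$ smoothly in a Euclidean space, in which we now view $K$. Put $\delta(y)=\prod_{z\in Z}|y-z|^2$. The zeros of $\varphi$ being nondegenerate and $K$ being compact, there is $\epsilon>0$ with $|\varphi|\geq\epsilon\delta$ on $K$. Interpolating Taylor expansions, we find a polynomial map $p$ such that $\varphi(y)-p(y)=O(|y-z|^3)$ on $K$ near each $z\in Z$. Then $(\varphi-p)/\delta$ extends continuously to $K$, and the Weierstrass approximation theorem gives a polynomial map $r$ with $|(\varphi-p)/\delta-r|<\epsilon$ on $K$. The polynomial map $q_0=p+\delta r$ vanishes on $Z$, and
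\[
|\varphi-q_0|<\epsilon\delta\leq|\varphi|\qquad\text{on }K\setminus Z.
\]
Hence $q_0\cdot\varphi>0$ on $K\setminus Z$. In particular, the zero set of $q_0$ in $Y(\R)$ is $F$, and $q_0\cdot b>0$ on a punctured neighbourhood of $F$.

Finally, we clear denominators. The $\xi_{ij}$ are regular on an open subscheme of $Y$ containing $Y(\R)$. If $g_1,\ldots,g_l\in B$ define its complement, then $g=\sum g_i^2$ is positive on $Y(\R)$ and the $\xi_{ij}$ define elements of $B[1/g]$. We take $q=g^kq_0$ with $k$ large.
\end{proof}

Let now $v\in Um_{n+1}(B)$ satisfy $v(0)=e_1$, and consider the map $v/|v|:Y(\R)\to S^n$. It is constant equal to $e_1$ outside $M$, and Sard's theorem provides a point of $S^n\setminus\{e_1\}$ which is a regular value of its restriction to $M\cap Y(\R)$. Multiplying $v$ by a constant rotation which takes this point to $e_1$, we obtain a row $(a,b)$ for which $F=\{b=0,\ a>0\}$ lies in $M$ and consists of nondegenerate zeros of $b$. The set $F$ is discrete and semialgebraic, hence finite. Proposition \ref{prop:q} and Lemma \ref{lem:subtraction} show that $(a,b)$ is completable, and so is $v$. Proposition \ref{prop:reduction} therefore yields
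\begin{equation}\label{eq:K1}
SL_{d+1}(R)\cap E(R)=E_{d+1}(R).
\end{equation}
For $d=3$, Theorem \ref{thm:stability} and \eqref{eq:K1} are the hypotheses of Theorem \ref{thm:SV}. The symbol $V$ is thus injective.

\begin{rem}
We have proved \eqref{eq:K1} in every dimension $d\geq 2$. No assumption on the orientability or on the canonical bundle of $X$ was made.
\end{rem}


\section{A compact component obstructs injectivity}\label{sec:necessary}

Let now $X=\Spec R$ be a smooth real affine threefold, and let $C$ be a compact connected component of $X(\R)$. We first construct a row of length $4$ having odd degree on $C$, and then use it to produce a row of length $3$ which has the same symbol as $e_1$ but lies in another orbit.

Choose $p\in C$, with maximal ideal $\mathfrak m$, and elements $x_2,x_3,x_4$ lifting a basis of $\mathfrak m/\mathfrak m^2$. Let $\mathfrak a$ be the ideal they generate. The ideal $\mathfrak m/\mathfrak a$ of $R/\mathfrak a$ is finitely generated and equal to its square, so it is generated by an idempotent, the class of some $f\in\mathfrak m$. Put $x_1=1-2f$. As $x_1^2\equiv 1$ modulo $\mathfrak a$, the row $x=(x_1,x_2,x_3,x_4)$ is unimodular. Moreover, $x_1$ equals $1$ at $p$ and $-1$ at all the other real zeros of $\mathfrak a$. So $p$ is the only preimage of $e_1$ under the map
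\[
\hat x=x/|x|:C\to S^3,
\]
and $\hat x$ is a local diffeomorphism at $p$. Its degree modulo $2$ is therefore $1$.

Choose $y\in R^4$ with $x\cdot y=1$, and consider the matrices
\[
\rho=I-2x^ty,\qquad D=\mathrm{diag}(-1,1,1,1),\qquad \sigma=\rho D,\qquad J=\theta(e_1,e_1).
\]
The reflection $\rho$ acts by $-1$ on the free summand $Rx^t$ of the module of columns, and trivially on the complement $\ker y$. Hence $\rho$ and $D$ both have the class of the unit $-1$ in $K_1(R)$, and $\sigma\in SL_4(R)\cap E(R)$. The matrix $\sigma^tJ\sigma$ is alternating of Pfaffian $1$, so that
\begin{equation}\label{eq:u}
\sigma^tJ\sigma=\theta(u,w)\qquad\text{with }u\cdot w=1.
\end{equation}
By the definition of $W_E(R)$, we have $V(u)=V(e_1)$.

\begin{prop}\label{prop:Hopf}
The map $u:C\to\R^3\setminus 0$ is homotopic to $\eta\circ\hat x$, where $\eta:S^3\to S^2$ is the Hopf fibration.
\end{prop}

\begin{proof}
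Formula \eqref{eq:u} defines $u\in\R^3\setminus 0$ as a continuous function of any pair $(x,y)$ of real rows with $x\cdot y=1$. Replacing $(x,y)$ by $(\hat x,|x|y)$ does not change $\rho$, and the linear homotopy from $|x|y$ to $\hat x$ preserves the scalar product with $\hat x$. It is thus enough to compute $u$ when $y=x$ is a unit vector.

In this case $\rho$ is symmetric. Write vectors as columns, and let $e_2$ be the second basis vector. We have $Je_1=e_2$, and $\rho$ fixes $Jx=(-x_2,x_1,-x_4,x_3)^t$, which is orthogonal to $x$. Therefore
\[
\rho J\rho e_1=\rho(e_2-2x_1Jx)=e_2-2x_2x-2x_1Jx.
\]
The first column $(0,u)^t$ of $\sigma^tJ\sigma=D\rho J\rho D$ is the image of this vector under $-D$, whence
\[
u=(2x_1^2+2x_2^2-1,\ 2x_2x_3-2x_1x_4,\ 2x_1x_3+2x_2x_4).
\]
With $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$, this is $\bigl(|z_1|^2-|z_2|^2,\ 2\operatorname{Im}(z_1\bar z_2),\ 2\operatorname{Re}(z_1\bar z_2)\bigr)$, the usual formula for $\eta$.
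\end{proof}

Suppose that $u\in e_1E_3(R)$. Shrinking the off-diagonal entries of the elementary factors to zero, we see that $u:C\to\R^3\setminus 0$ is null-homotopic. By Proposition \ref{prop:Hopf}, so is $\eta\circ\hat x:C\to S^2$. Lifting a null-homotopy along the fibration $\eta$ deforms $\hat x$ into a map with values in a single fibre. Such a map is not surjective, so its degree modulo $2$ is zero, a contradiction. Thus $u$ and $e_1$ have the same symbol and lie in distinct orbits. This completes the proof of the theorem.

\begin{rem}
For a smooth real affine threefold $X=\Spec R$, the argument shows that the following conditions are equivalent: (i) $X(\R)$ has no compact connected component; (ii) $SL_4(R)\cap E(R)=E_4(R)$; (iii) $V$ is injective; (iv) the fibre of $V$ over $V(e_1)$ is a single orbit. Indeed, Section \ref{sec:sufficient} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii), the implication (iii)$\Rightarrow$(iv) is trivial, and we have just proved (iv)$\Rightarrow$(i).
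\end{rem}

\end{document}
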